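\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cD}{\boldsymbol{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cQ}{{\mathcal Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}

\title{Tur\'an problems for traces of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraph $H$ contains $F$ as a trace if a copy of $F$ appears among the intersections of the edges of $H$ with some set of $|V(F)|$ vertices. Let $\ex_p(n,\Tr F)$ be the largest size of an $n$-vertex $p$-uniform hypergraph in which this does not happen. In 2007, Mubayi and Zhao conjectured an asymptotic formula for $\ex_p(n,\Tr K_t^q)$, where $K_t^q$ is the complete $q$-uniform hypergraph on $t$ vertices, and proved it in special cases.

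We prove their conjecture in full, and show that the formula persists whenever $t-1\leq p=o(n)$. This follows from a general theorem that reduces forbidden traces to Tur\'an problems for simplicial complexes. For graph cliques $K_{s+1}$ with $s\geq3$, we also determine the coefficient of the second-order term up to an additive error of $2+o(p)$. It grows with $p$, whereas the exact form of the conjecture predicts that it decreases. We show that the exact form fails for all $p>s\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{trace} of a hypergraph $H$ on a vertex set $W$ is the family $H|_W=\{e\cap W:\,e\in E(H)\}$. We say that $H$ \emph{contains $F$ as a trace} if $H|_W$ contains a copy of $F$ for some $W$ with $|W|=|V(F)|$. Otherwise $H$ is \emph{$\Tr F$-free}. We write $\ex_p(n,\Tr F)$ for the maximum number of edges in an $n$-vertex $p$-uniform $\Tr F$-free hypergraph.

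Forbidden traces go back to Sauer~\cite{Sa} and Shelah~\cite{Sh}, who forbade the power set. Frankl and Pach~\cite{FP} considered uniform hosts. The analogue of Tur\'an's problem, in which $F$ is a complete hypergraph $K_t^q$, was studied by Mubayi and Zhao~\cite{MZ}.

Let $2\leq q<t$. The \emph{expansion} $L_t^q$ is the $(t-1)$-uniform hypergraph obtained from $K_t^q$ by enlarging each edge with its own $t-1-q$ new vertices. Take a $K_t^q$-free $q$-uniform hypergraph, and add one fixed set of $p-t+1$ new vertices to each of its cliques of order $t-1$. The result is $p$-uniform and $\Tr K_t^q$-free. The following conjecture, stated in terms of the Tur\'an number of $L_t^q$, says that this construction is asymptotically optimal.

\begin{conj}[Mubayi and Zhao~\cite{MZ}]
\label{conj}
For fixed integers $2\leq q<t\leq p$,
\[\ex_p(n,\Tr K_t^q)=\ex_{t-1}(n,L_t^q)+o(n^{t-1}).\]
\end{conj}

Mubayi and Zhao proved this for $p\in\{t,t+1\}$ and for $q\in\{t-2,t-1\}$, using F\"uredi's extension of the sunflower lemma. For a graph $F$ and any fixed $p$, F\"uredi and Luo~\cite{FL} related the order of magnitude of $\ex_p(n,\Tr F)$ to clique counts in $F$-free graphs, and Wu~\cite{Wu} recently gave bounds with a polynomial dependence on $p$. Exact results for uniformities below the chromatic number of $F$ are due to Pikhurko~\cite{Pi} and to Wang, Cheng, Gy\H{o}ri, Wang, Zhao, and Zhou~\cite{WCG}. As far as we know, the remaining cases of Conjecture~\ref{conj} have stayed open.

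Our approach comes from the Tur\'an theory of simplicial complexes, begun by Conlon, Piga, and Sch\"ulke~\cite{CPS}. Let $\cD(F)$ be the simplicial complex generated by the edges of $F$, and let $\ex(n,\cD(F))$ be the largest number of edges in an $n$-vertex complex with no copy of $\cD(F)$. Axenovich, Gerbner, Liu, and Patk\'os~\cite{AGLP} estimate this number by viewing the large edges of a complex as cliques in one of its layers, and by peeling off sets of small degree. We apply their idea to the complex of sets shattered by a $\Tr F$-free hypergraph. This complex may contain $\cD(F)$, but it behaves as if it did not.

\begin{thm}
\label{thm:transfer}
Let $F$ be a hypergraph whose edges have size at least $2$, and in which every vertex lies in some edge but not in all edges. Let $s\geq2$, and suppose that $n$-vertex $\cD(F)$-free simplicial complexes have $o(n^s)$ edges of size larger than $s$. Then for every fixed $p\geq s$,
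\[\ex_p(n,\Tr F)=\ex(n,\cD(F))+o(n^s).\]
If $s=|V(F)|-1$, then the supposition always holds, and the conclusion is valid whenever $s\leq p=o(n)$.
\end{thm}

Theorem~\ref{thm:transfer} turns results on complexes into results on traces in all uniformities at once. For example, let $F$ have the edges $\{1,2,3\},\{1,4,5\},\{3,4\},\{3,5\}$. It is shown in~\cite{AGLP} that $\ex(n,\cD(F))=n^3/27+o(n^3)$ and that $\cD(F)$-free complexes have $O(n^2)$ edges of size larger than $3$. Hence $\ex_p(n,\Tr F)=n^3/27+o(n^3)$ for every $p\geq3$.

Our main application is the following. Here $\ex_q(n,K_{t-1}^q,K_t^q)$ is the maximum number of copies of $K_{t-1}^q$ in an $n$-vertex $K_t^q$-free $q$-uniform hypergraph.

\begin{thm}
\label{thm:main}
Conjecture~\ref{conj} is true. More generally, if $2\leq q<t$ are fixed and $t-1\leq p=o(n)$, then
\[\ex_p(n,\Tr K_t^q)=\ex_q(n,K_{t-1}^q,K_t^q)+o(n^{t-1})=\ex_{t-1}(n,L_t^q)+o(n^{t-1}).\]
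\end{thm}

We next look more closely at the case $q=2$, writing $t=s+1$. By Zykov's theorem~\cite{Z}, the maximum number of copies of $K_s$ in an $n$-vertex $K_{s+1}$-free graph is
\[\tau_s(n)=\prod_{i=0}^{s-1}\left\lfloor\frac{n+i}{s}\right\rfloor.\]
So Theorem~\ref{thm:main} gives $\ex_p(n,\Tr K_{s+1})=(1+o(1))(n/s)^s$. The exact form of the conjecture of Mubayi and Zhao (see~\cite{MZ,WCG}) asserts that the construction above is optimal, that is, for fixed $p>s$ and large $n$,
\begin{equation}
\label{eq:exact}
\ex_p(n,\Tr K_{s+1})=\tau_s(n-p+s).
\end{equation}

For $s=2$ this is true. Frankl and Pach~\cite{FP} proved that an $r$-uniform hypergraph without three disjointly representable edges has at most $\lfloor(r+2)^2/4\rfloor$ edges, and taking complements gives~\eqref{eq:exact}. In all other cases~\eqref{eq:exact} is false.

\begin{prop}
\label{prop:constr}
Let $p>s\geq3$.
\begin{enumerate}[(i)]
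\item If $n\geq sp$, then $\ex_p(n,\Tr K_{s+1})\geq\tau_s(n+p-s-2)-p^2\lceil(n+p)/s\rceil^{s-2}$.
\item $\ex_{s+1}(n,\Tr K_{s+1})\geq\tau_s(n-1)+\Omega(n^{s-2})$.
\end{enumerate}
In particular,~\eqref{eq:exact} fails for all $p>s\geq3$ and all sufficiently large $n$.
\end{prop}

For $p=\lfloor\alpha n\rfloor$, the bound in (i) equals $(n/s)^s\left((1+\alpha)^s-s^2\alpha^2(1+\alpha)^{s-2}+o(1)\right)$. The second factor exceeds $1$ when $\alpha>0$ is small. Thus the condition $p=o(n)$ in Theorem~\ref{thm:main} cannot be relaxed in general.

Our last result shows that the bound in (i) is close to the truth.

\begin{thm}
\label{thm:second}
Let $s\geq3$ be fixed and $s<p=o(n)$. Then
\[\bigl(p-s-2-o(p)\bigr)\left(\frac ns\right)^{s-1}\leq\ex_p(n,\Tr K_{s+1})-\left(\frac ns\right)^s\leq\bigl(p-s+o(p)\bigr)\left(\frac ns\right)^{s-1}.\]
\end{thm}

By comparison,~\eqref{eq:exact} predicts the coefficient $-(p-s)$. When $p\to\infty$, Theorem~\ref{thm:second} determines the second-order term asymptotically. For fixed $p$, a gap of $2$ in the coefficient remains.

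Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:prelim} contains the tools. Theorems~\ref{thm:transfer} and~\ref{thm:main} are proved in Section~\ref{sec:asymp}, Proposition~\ref{prop:constr} in Section~\ref{sec:constr}, and Theorem~\ref{thm:second} in Section~\ref{sec:second}. Section~\ref{sec:concl} treats non-uniform hosts and lists open problems.

\section{Notations and definitions}
\label{sec:notation}

A \emph{simplicial complex} is a hypergraph that contains all singletons and all subsets of its edges. Its \emph{$j$-th layer} consists of its edges of size $j$, also called \emph{$j$-edges}. For a complex $\FF$, let $\ex^{(j)}(n,\FF)$ be the maximum number of $j$-edges in an $n$-vertex $\FF$-free complex. This is $0$ if $j\geq|V(\FF)|$.

A set $T$ is \emph{shattered} by $H$ if $H|_T=2^T$. We write $\bS(H)$ for the family of shattered sets and $\bS^j(H)$ for those of size $j$. Every shattered set lies in an edge of $H$, and all its subsets are shattered. If $H$ is $\Tr F$-free, then no set of size $|V(F)|$ is shattered.

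The Tur\'an graph $T(n,s)$ is the balanced complete $s$-partite graph on $n$ vertices. A \emph{transversal} of disjoint sets $V_1,\dots,V_s$ consists of one vertex from each of them. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$.

All asymptotic notation refers to $n\to\infty$. Implicit constants never depend on $p$ unless $p$ is declared fixed. In particular, $o(p)$ means $p\cdot o(1)$.

\section{Preliminary results}
\label{sec:prelim}

\subsection{The complex of shattered sets}

Pajor~\cite{Pa} proved that $|E(H)|\leq|\bS(H)|$. We need the well-known algebraic refinement of this inequality (see Anstee, R\'onyai, and Sali~\cite{ARS}), and include its short proof.

Fix an ordering of $V(H)$, and write $A\prec B$ if the first vertex of $A\triangle B$ belongs to $B$. This is a linear order that extends inclusion. Let $x_A\colon E(H)\to\mathbb R$ be the indicator function of the edges containing $A$. Call $A$ \emph{standard} if $x_A$ is not a linear combination of the functions $x_B$ with $B\prec A$.

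\begin{lem}
\label{lem:pajor}
There are exactly $|E(H)|$ standard sets, and all of them are shattered.
\end{lem}

\begin{proof}
The functions $x_A$ span $\mathbb R^{E(H)}$, so those with $A$ standard form a basis. If $B\subseteq A$ and $B\notin H|_A$, then $x_B\prod_{v\in A\setminus B}(1-x_{\{v\}})=0$. Expanding the product expresses $x_A$ through functions $x_{A'}$ with $A'\subsetneq A$. So a set that is not shattered is not standard.
\end{proof}

The next lemma compares the layers of $\bS(H)$ with those of $\cD(F)$-free complexes.

\begin{lem}
\label{lem:sample}
Let $F$ be as in Theorem~\ref{thm:transfer}. Let $H$ be an $n$-vertex $\Tr F$-free hypergraph with edges of size at most $p$, and let $2\leq j\leq M<n$. Then
\begin{enumerate}[(1)]
\item $|\bS^j(H)|\leq2^{j+2^jp}\ex^{(j)}(n,\cD(F))$;
\item $\displaystyle\frac{|\bS^j(H)|}{\binom nj}\leq\frac{\ex^{(j)}(M,\cD(F))}{\binom Mj}+\frac{M2^Mp}{n-M}$.
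\end{enumerate}
\end{lem}

\begin{proof}
Both parts rest on one remark. Suppose that all edges of size at least $2$ of some complex belong to $H|_W$. Then the complex is $\cD(F)$-free. Indeed, a copy of $\cD(F)$ would have its vertex set $U$ inside $W$, and the edges of the corresponding copy of $F$ would belong to $H|_U$.

For (1), fix for each $T\in\bS^j(H)$ a list of $2^j$ edges that shatter $T$. Let $Z_T$ be the set of vertices outside $T$ covered by these edges, so $|Z_T|\leq2^jp$. Put every vertex into $W$ independently with probability $1/2$. Say that $T$ \emph{survives} if $T\subseteq W$ and $Z_T\cap W=\emptyset$. This has probability at least $2^{-j-2^jp}$. All subsets of a surviving set belong to $H|_W$. By the remark, at most $\ex^{(j)}(n,\cD(F))$ sets survive, and taking expectations gives (1).

For (2), fix an edge $e_A\supseteq A$ for each set $A$ that lies in some edge. Call an $M$-set $W$ \emph{clean} if $e_A\cap W=A$ whenever $A\subseteq W$ and $e_A$ is defined. Let $W=\{w_1,\dots,w_M\}$ be a random $M$-set in random order. Given $I\subseteq[M]$ and $i\notin I$, put $A=\{w_h:\,h\in I\}$. The probability that $e_A$ is defined and contains $w_i$ is at most $p/(n-M)$. So $W$ fails to be clean with probability at most $M2^Mp/(n-M)$.

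If $W$ is clean, then every shattered subset of $W$ belongs to $H|_W$. By the remark, $W$ then contains at most $\ex^{(j)}(M,\cD(F))$ shattered $j$-sets. Averaging over $W$ gives (2).
\end{proof}

\subsection{Cliques and expansions}

The following lemma uses the peeling procedure of Kostochka, Mubayi, and Verstra\"ete~\cite{KMV}, in the manner of~\cite{AGLP}.

\begin{lem}
\label{lem:peel}
For $2\leq q<t$ we have
\[\ex^{(t-1)}(n,\cD(K_t^q))=\ex_q(n,K_{t-1}^q,K_t^q)=\ex_{t-1}(n,L_t^q)+O(n^{t-2}).\]
\end{lem}

\begin{proof}
A complex is $\cD(K_t^q)$-free if and only if its $q$-th layer is $K_t^q$-free, and each of its $(t-1)$-edges is a clique in that layer. Conversely, the cliques of order $t-1$ in a $K_t^q$-free $q$-uniform hypergraph generate a $\cD(K_t^q)$-free complex. This proves the first equality. These cliques also form an $L_t^q$-free hypergraph, so $\ex_q(n,K_{t-1}^q,K_t^q)\leq\ex_{t-1}(n,L_t^q)$.

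The reverse inequality is trivial for $q=t-1$, so let $q\leq t-2$ and $h=|V(L_t^q)|$. Take an $L_t^q$-free $(t-1)$-uniform hypergraph. While some $q$-set lies in at least one and at most $hn^{t-2-q}$ edges, delete all edges containing it. In total $O(n^{t-2})$ edges are deleted.Let $G$ consist of the $q$-sets that lie in a remaining edge. For $Q\in E(G)$ and any set $Z$ of at most $h$ vertices outside $Q$, at most $hn^{t-2-q}$ edges contain $Q$ and meet $Z$. So some remaining edge contains $Q$ and avoids $Z$. A copy of $K_t^q$ in $G$ could therefore be extended greedily to a copy of $L_t^q$. Hence $G$ is $K_t^q$-free, and every remaining edge is a clique in $G$.
\end{proof}

For Theorem~\ref{thm:second} we use two known results. The graph removal lemma~\cite{EFR} states that a graph with $o(n^{s+1})$ copies of $K_{s+1}$ becomes $K_{s+1}$-free after deleting $o(n^2)$ edges. The stability theorem of Ma and Qiu~\cite{MQ} states that a $K_{s+1}$-free graph with $\tau_s(n)-o(n^s)$ copies of $K_s$ differs from $T(n,s)$ in $o(n^2)$ pairs. Together they give the following.

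\begin{lem}
\label{lem:stab}
Let $s\geq2$. If an $n$-vertex graph has $o(n^{s+1})$ copies of $K_{s+1}$ and at least $(1-o(1))(n/s)^s$ copies of $K_s$, then it differs from a copy of $T(n,s)$ in $o(n^2)$ pairs.
\end{lem}

\section{Asymptotics for forbidden traces}
\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By the averaging argument of Katona, Nemetz, and Simonovits~\cite{KNS}, the ratio $\ex^{(s)}(M,\cD(F))/\binom Ms$ is non-increasing in $M$. Let $\pi$ be its limit. A $\cD(F)$-free complex has $o(n^s)$ edges outside its $s$-th layer, so
\[\ex(n,\cD(F))=\pi\binom ns+o(n^s).\]

For the lower bound, take a $\cD(F)$-free complex on $n-p+s$ vertices with the largest number of $s$-edges. Add a fixed set $K$ of $p-s$ new vertices to each $s$-edge, and call the resulting $p$-uniform hypergraph $H$. As $p=o(n)$, it has $\pi\binom ns+o(n^s)$ edges. Suppose that $H|_W$ contains a copy of $F$, where $|W|=|V(F)|$. A vertex of $W\cap K$ would lie in all edges of this copy, so $W\cap K=\emptyset$. Then all members of $H|_W$ are edges of the complex, a contradiction.

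For the upper bound, let $H$ be an $n$-vertex $p$-uniform $\Tr F$-free hypergraph. By Lemma~\ref{lem:pajor},
\[|E(H)|\leq O(n^{s-1})+|\bS^s(H)|+\sum_{s<j<|V(F)|}|\bS^j(H)|.\]
If $p$ is fixed, the last sum is $o(n^s)$ by Lemma~\ref{lem:sample}~(1). If $s=|V(F)|-1$, it is empty. Now apply Lemma~\ref{lem:sample}~(2) with $j=s$, letting first $n$ and then $M$ tend to infinity. Since $p=o(n)$, we obtain $|\bS^s(H)|\leq\pi\binom ns+o(n^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q<t$, no vertex lies in all edges of $K_t^q$. Theorem~\ref{thm:transfer} with $s=t-1$ gives
\[\ex_p(n,\Tr K_t^q)=\ex(n,\cD(K_t^q))+o(n^{t-1})=\ex^{(t-1)}(n,\cD(K_t^q))+o(n^{t-1}).\]
Lemma~\ref{lem:peel} completes the proof.
\end{proof}

\section{Counterexamples to the exact formula}
\label{sec:constr}

Let $s\geq3$, and call an $(s+1)$-set $S$ \emph{forbidden} in $H$ if $H|_S$ contains all pairs of $S$. Since $|S|\geq4$, every pair inside a forbidden set is shattered. Both constructions rely on this fact. The second is similar in spirit to the counterexample of Ahlswede and Khachatrian~\cite{AK} to the Frankl--Pach conjecture.

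\begin{proof}[Proof of Proposition~\ref{prop:constr} (i)]
Put $k=p-s$. Write $\tau_s(n+k-2)=N_1\cdots N_s$, where the $N_i$ are as equal as possible and sum to $n+k-2$. Since $n\geq sp$, each $N_i$ exceeds $k$. Partition the $n$ vertices into sets $K,\{b_1,b_2\},V_1,\dots,V_s$ with
\[|K|=k,\qquad|V_1|=N_1-k,\qquad|V_2|=N_2-k,\qquad|V_i|=N_i\ \text{ for }i\geq3.\]
Fix $a_1\in V_1$ and $a_2\in V_2$. The hypergraph $H$ has three types of edges, where $z$ ranges over $K$ and each $v_i$ over $V_i$:
\begin{itemize}
\item type 0: $K\cup\{v_1,v_2,v_3,\dots,v_s\}$;
\item type 1: $(K-z)\cup\{a_1,b_1,v_2,v_3,\dots,v_s\}$ with $v_2\neq a_2$;
\item type 2: $(K-z)\cup\{v_1,a_2,b_2,v_3,\dots,v_s\}$ with $v_1\neq a_1$.
\end{itemize}
All of them have size $p$, and their number is
\[\bigl(|V_1||V_2|+k(|V_2|-1)+k(|V_1|-1)\bigr)N_3\cdots N_s=\bigl(N_1N_2-k(k+2)\bigr)N_3\cdots N_s.\]
As $k(k+2)\leq p^2$, this is at least the claimed bound.

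Consider the $s+1$ classes $K,V_1+b_1,V_2+b_2,V_3,\dots,V_s$. No pair inside a class is shattered. Indeed, no edge misses two vertices of $K$, and every edge containing $b_i$ contains $a_i$. Any other pair inside a class lies in no edge.

So a forbidden set has the form $S=\{z,u_1,\dots,u_s\}$, with one vertex from each class in the order listed. An edge with trace $\{u_1,u_2\}$ on $S$ misses $z$, so by symmetry we may assume that it has type 1. Then $u_1\in\{a_1,b_1\}$ and $u_2\in V_2-a_2$. An edge with trace $\{u_2,u_3\}$ also misses $z$. It contains $u_2$, so it has type 1 and therefore contains $u_1$. This contradiction shows that $H$ is $\Tr K_{s+1}$-free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constr} (ii)]
Partition the vertices into $\{z,b\},V_1,\dots,V_s$ so that $|V_1|+1,|V_2|,\dots,|V_s|$ are as equal as possible, and fix $a\in V_1$. With each $v_i$ ranging over $V_i$, take the edges
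\[\{z,v_1,v_2,v_3,\dots,v_s\},\qquad\{a,b,v_2,v_3,\dots,v_s\},\qquad\{z,a,b,v_3,\dots,v_s\}.\]
They have size $s+1$, and there are $\tau_s(n-1)+|V_3|\cdots|V_s|$ of them.

We check that no pair inside one of the $s$ classes $V_1\cup\{z,b\},V_2,\dots,V_s$ is shattered. No edge avoids $\{z,a\}$ or $\{z,b\}$. Every edge containing $b$ contains $a$, and every edge meeting $V_1-a$ contains $z$. Any other pair inside a class lies in no edge. Hence there is no forbidden set.

It remains to compare with~\eqref{eq:exact}. For $p=s+1$ it is contradicted by (ii). For fixed $p\geq s+2$ we have $p-s-2>s-p$, so the bound in (i) exceeds $\tau_s(n-p+s)$ by $\Omega(n^{s-1})$.
\end{proof}

\section{The second-order term}
\label{sec:second}

In this section we prove Theorem~\ref{thm:second}. Put $m=n/s$. The lower bound follows from Proposition~\ref{prop:constr}~(i), because
\[\tau_s(n+p-s-2)=m^s+(p-s-2)m^{s-1}+O(p^2n^{s-2}).\]

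For the upper bound, let $H$ be an $n$-vertex $\Tr K_{s+1}$-free hypergraph with $|E(H)|\geq m^s$. Until Subsection~\ref{sub:uniform} we use only that its edges have size at most $p$. Let $\cT=\bS^s(H)$, and let $d(z)$ be the number of members of $\cT$ that contain the vertex $z$. Let $G$ be the graph of all pairs that lie in an edge of $H$. Every shattered set is a clique in $G$.

\subsection{Forced vertices and a partition}

A pair $P\in E(G)$ \emph{forces} a vertex $z\notin P$ if every edge of $H$ containing $P$ contains $z$. In that case $P+z$ is not shattered. A copy of $K_{s+1}$ in $G$ is \emph{wild} if none of its pairs forces another of its vertices.

\begin{claim}
\label{cl:wild}
The graph $G$ has $O(pn^s)$ copies of $K_{s+1}$, and $O(p^2n^{s-1})$ of them are wild.
\end{claim}

\begin{proof}
For each $P\in E(G)$ fix an edge $e_P\supseteq P$. For each $z\in e_P\setminus P$ that is not forced by $P$, fix an edge $e_{P,z}\supseteq P$ avoiding $z$.

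A copy $S$ of $K_{s+1}$ has a pair $P\notin H|_S$. Hence $S$ contains a vertex $z\in e_P\setminus P$, which leaves at most $n^2\cdot p\cdot n^{s-2}$ possibilities for $S$. If $S$ is wild, then it also contains a vertex of $e_{P,z}\setminus P$, necessarily different from $z$. This leaves at most $n^2\cdot p^2\cdot n^{s-3}$ possibilities.
\end{proof}

Lemma~\ref{lem:pajor} gives $|\cT|\geq m^s-O(n^{s-1})$. By Claim~\ref{cl:wild} and Lemma~\ref{lem:stab}, the graph $G$ differs in $o(n^2)$ pairs from a Tur\'an graph with parts $V_1,\dots,V_s$. Consequently, all but $o(n^s)$ transversals of these parts belong to $\cT$, and
\begin{equation}
\label{eq:lower}
\sum_{j<s}|\bS^j(H)|\leq(s+o(1))m^{s-1}.
\end{equation}

Fix $0<\eps<1/100$ and put $\delta=\eps/(4s^s)$. Implicit constants may now depend on $\eps$, except in the notation $O_s(\eps)$. We split the vertices into three sets.
\begin{itemize}
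\item $X$ consists of the vertices with at least $\delta m$ neighbours in every $V_i$.
\item $Y$ consists of the vertices $z\notin X$ with $d(z)\leq(1-\eps)m^{s-1}$.
\item $W$ consists of the remaining vertices. We write $W=W_1\sqcup\dots\sqcup W_s$, putting each vertex into a set $W_i$ for which it has fewer than $\delta m$ neighbours in $V_i$.
\end{itemize}
A vertex of $X$ lies in at least $\delta^sm^s-o(n^s)$ copies of $K_{s+1}$, so $|X|=O(p)$ by Claim~\ref{cl:wild}.

All but $o(n)$ vertices $u\in V_i$ have fewer than $\delta m$ neighbours in $V_i$, have at least $\delta m$ neighbours in every other part, and satisfy $d(u)>(1-\eps)m^{s-1}$. Such vertices belong to $W_i$. Therefore $|W_i\triangle V_i|=o(n)$ and $|X|+|Y|=o(n)$.

From now on, transversals are taken with respect to $W_1,\dots,W_s$. An edge of $G$ is \emph{inner} if it lies within some $W_i$. For large $n$ the following hold.
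\begin{enumerate}[(P1)]
\item There are $o(n^2)$ inner edges, and each vertex lies in at most $2\delta m$ of them.
\item All but $o(n^s)$ transversals belong to $\cT$.
\item For each $u\in W$, all but $2\eps m^{s-1}$ transversals containing $u$ belong to $\cT$.
\end{enumerate}
Only (P3) needs an argument. A member of $\cT$ that is not a transversal contains a vertex of $X\cup Y$ or an inner edge. By (P1), at most $2\delta mn^{s-2}+o(n^{s-1})\leq\eps m^{s-1}/2$ such members contain $u$. Since $d(u)>(1-\eps)m^{s-1}$ and $u$ lies in $(1+o(1))m^{s-1}$ transversals, (P3) follows.

\subsection{Counting shattered sets}

Let $\cQ$ be the set of pairs $(T,z)$ in which $T\in\cT$ is a transversal and $z\notin T$ is forced by a pair in $T$. An edge of $H$ containing $T$ contains all these vertices $z$. There are at most $m^s$ transversals, so
\begin{equation}
\label{eq:Q}
|\cQ|\leq(p-s)m^s.
\end{equation}
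For a vertex set $Z$, let $\cQ_Z$ consist of the pairs $(T,z)\in\cQ$ with $z\in Z$. The next two claims charge the surplus of $\cT$ over $m^s$ to the disjoint sets $\cQ_X$ and $\cQ_W$.

\begin{claim}
\label{cl:X}
$\sum_{z\in X}d(z)\leq|X|m^{s-1}+|\cQ_X|/m+o(pn^{s-1})$.
\end{claim}

\begin{proof}
Fix $z\in X$, and let $\omega_z$ be the number of wild cliques containing $z$. For a transversal $T$, let $c(T)$ be the number of $v\in T$ with $T-v+z\in\cT$.

All but $o(n^{s-1})$ members of $\cT$ containing $z$ have the form $T-v+z$, and each of those arises from $(1+o(1))m$ transversals $T$. Together with (P2), this gives
\[\sum_Tc(T)=m\,d(z)-o(n^s),\]
where the sum is over the transversals in $\cT$.

Suppose that $T\in\cT$ and $c(T)\geq2$. Then $T+z$ is a clique in $G$. If it is not wild, then it contains a pair that forces a third vertex. This triple is not shattered, so it consists of $z$ and two vertices of $T$. If $T-v+z\in\cT$, then $v$ must be one of these two, so $c(T)=2$. If the forced vertex is $z$, then $(T,z)\in\cQ$. Otherwise a pair $\{z,v\}$ with $v\in T$ forces another vertex of $T$, which happens for at most $n\cdot p\cdot n^{s-2}=o(n^s)$ transversals $T$. Hence
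\[m\,d(z)\leq m^s+|\cQ_{\{z\}}|+s\,\omega_z+o(n^s),\]
uniformly in $z$. Now sum over $z\in X$, using $|X|=O(p)$ and $\sum_z\omega_z=O(p^2n^{s-1})=o(pn^s)$.
\end{proof}

\begin{claim}
\label{cl:W}
At most $(1+O_s(\eps))|\cQ_W|/m+o(pn^{s-1})$ members of $\cT$ lie within $W$ and contain an inner edge.
\end{claim}

\begin{proof}
Call an inner edge \emph{tame} if it lies in at most $\eps m^{s-1}$ wild cliques. By Claim~\ref{cl:wild}, only $O(p^2)$ inner edges are not tame, and they lie in $O(p^2n^{s-2})=o(pn^{s-1})$ members of $\cT$.

Let $uv$ be tame, say with $u,v\in W_1$. Call a transversal $R$ of $W_2,\dots,W_s$ \emph{good} if
\begin{itemize}
\item $R+u$ and $R+v$ belong to $\cT$;
\item the clique $R+u+v$ is not wild;
\item $uv$ forces no vertex of $R$.
\end{itemize}
These conditions exclude at most $4\eps m^{s-1}$, $\eps m^{s-1}$, and $pn^{s-2}$ sets $R$, respectively. So at least $(1-6\eps)m^{s-1}$ sets $R$ are good.

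If $R$ is good, then some pair in $R+u+v$ forces a third vertex of this set. The resulting triple lies in neither $R+u$ nor $R+v$, so it is $\{u,v,w\}$ with $w\in R$. The forced vertex is not $w$. Thus $(R+u,v)$ or $(R+v,u)$ belongs to $\cQ_W$. This element of $\cQ_W$ determines both $uv$ and $R$. Therefore the number of tame edges is at most
\begin{equation}
\label{eq:tame}
\frac{|\cQ_W|}{(1-6\eps)m^{s-1}}.
\end{equation}

It remains to show that $uv$ lies in at most $(1+O_s(\eps))m^{s-2}$ members of $\cT$ within $W$. For $j\geq2$, let $\beta_j$ be the proportion of vertices $w\in W_j$ for which $\{u,v,w\}$ is shattered. Every good $R$ contains a vertex $w$ for which it is not, so $\beta_2\cdots\beta_s\leq7\eps$. Among independent events with probabilities $\beta_2,\dots,\beta_s$, the probability that at most one fails is
\[\sum_{j=2}^s\prod_{i\neq j}\beta_i-(s-2)\beta_2\cdots\beta_s\leq1.\]
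So $\sum_j\prod_{i\neq j}\beta_i\leq1+7s\eps$. Hence at most $(1+7s\eps+o(1))m^{s-2}$ members of $\cT$ consist of $u$, $v$, and vertices from $s-2$ different sets among $W_2,\dots,W_s$.

Any other member within $W$ that contains $uv$ has a third vertex in $W_1$ or an inner edge disjoint from $uv$. By (P1), there are at most $2\delta mn^{s-3}+o(n^{s-2})\leq\eps m^{s-2}$ of these. Multiplying by~\eqref{eq:tame} proves the claim.
\end{proof}

The number of transversals is at most
\[\left(\frac{n-|X|-|Y|}{s}\right)^s=m^s-(1-o(1))(|X|+|Y|)m^{s-1}.\]
At most $(1-\eps)|Y|m^{s-1}$ members of $\cT$ meet $Y$. All other members that are not transversals are counted by Claims~\ref{cl:X} and~\ref{cl:W}. Adding up, and using $|X|=O(p)$ and~\eqref{eq:Q}, we get
\[|\cT|\leq m^s+(1+O_s(\eps))(p-s)m^{s-1}+o(pn^{s-1}).\]
Together with~\eqref{eq:lower}, this yields
\begin{equation}
\label{eq:shattered}
|\bS(H)|\leq m^s+(1+O_s(\eps)+o(1))\,p\,m^{s-1}.
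\end{equation}

\subsection{Using uniformity}
\label{sub:uniform}

Now let $H$ be $p$-uniform. We shall find about $sm^{s-1}$ shattered sets that are not standard. Choose any vertices $y_i\in W_i$, and order $V(H)$ so that $y_1,\dots,y_s$ come first.

Fix $i$. Consider the transversals $R+y_i\in\cT$ such that, for each $j\neq i$, the vertex of $R$ in $W_j$ is neither $y_j$ nor a neighbour of $y_j$. By (P1) and (P3), there are at least $(1-3\eps)m^{s-1}$ of them. For each such $R$, uniformity gives
\[\sum_{v\notin R}x_{R+v}=(p-s+1)\,x_R.\]
For $j\neq i$ the set $R+y_j$ lies in no edge, so $x_{R+y_j}=0$. Of the other sets in this identity, $R+y_i$ is the largest with respect to $\prec$. Hence $R+y_i$ is not standard.

These sets contain exactly one of $y_1,\dots,y_s$, so different values of $i$ give different sets. By Lemma~\ref{lem:pajor} and~\eqref{eq:shattered},
\[|E(H)|\leq|\bS(H)|-s(1-3\eps)m^{s-1}\leq m^s+\bigl(p-s+O_s(\eps)p+o(p)\bigr)m^{s-1}.\]
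As $\eps$ can be taken arbitrarily small, Theorem~\ref{thm:second} follows.\qed

\section{Concluding remarks}
\label{sec:concl}

\subsection{Edges of unequal size}

The upper bound in Theorem~\ref{thm:transfer} does not use uniformity, so it holds for all hypergraphs with edges of size at most $p$. For graph cliques, this version of the problem has a second-order term that we can determine even for fixed $p$.

\begin{obs}
\label{obs:rank}
Let $s\geq3$ be fixed and $s<p=o(n)$. The maximum number of edges in an $n$-vertex $\Tr K_{s+1}$-free hypergraph with edges of size at most $p$ is $(n/s)^s+(p+o(p))(n/s)^{s-1}$.
\end{obs}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:pajor} and~\eqref{eq:shattered}. For the lower bound, put $k=p-s$ and partition the vertices into $K,V_1,\dots,V_s$ with $|K|=k$. Let $A$ range over the subsets of transversals of $V_1,\dots,V_s$. Take all sets $K\cup A$, and all sets $(K-z)\cup A$ such that $z\in K$ and $A$ misses $V_1$ or $V_2$.

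No pair inside one of the classes is shattered, so a forbidden set meets each class once. But any pair with one vertex in $V_1$ and one in $V_2$ forces every vertex of $K$. So there is no forbidden set.

Put $N_i=|V_i|+k+1$ for $i\leq2$ and $N_i=|V_i|+1$ for $i\geq3$. These numbers sum to $n+p$, and there are $(N_1N_2-k^2-k)N_3\cdots N_s$ edges. Choosing the $N_i$ as equal as possible gives the bound.
\end{proof}

\subsection{The exact value}

For fixed $p$, Theorem~\ref{thm:second} places the coefficient of $(n/s)^{s-1}$ between $p-s-2$ and $p-s$. The difference comes from the two vertices $b_1,b_2$, which our construction needs in order to be uniform. We do not know whether they can be saved.

\begin{prob}
Is it true that $\ex_p(n,\Tr K_{s+1})=\tau_s(n+p-s-2)+O(n^{s-2})$ for all fixed $p>s\geq3$?
\end{prob}

By Proposition~\ref{prop:constr}~(ii), the error term cannot be omitted.

\subsection{Linear uniformity}

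When $p$ is linear in $n$, the leading constant can change, as we saw after Proposition~\ref{prop:constr}. In this range Lemma~\ref{lem:sample} no longer gives the asymptotics.

\begin{prob}
For $s\geq3$ and $0<\alpha<1$, determine $\ex_{\lfloor\alpha n\rfloor}(n,\Tr K_{s+1})$ asymptotically.
\end{prob}

\end{document}
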